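\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
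\newcommand{\tH}{\widehat H}

\title{On Good Filtrations of the Cohomology of Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the cohomology ring of a Frobenius kernel need not have a good filtration, so that a conjecture of Donkin fails even for trivial coefficients. For every prime $p$ and every $r\ge3$, the $r$th Frobenius kernel of $\SL_N$ with $N=8p^4-1$ is a counterexample, and the good filtration dimension is unbounded as $N$ grows. We compute the cohomology of the second Frobenius kernel near a pair of commuting matrices which defines an endotrivial module. We then use a vanishing line in a localized spectral sequence to split off cohomology groups of $\GL_3$ with coefficients in tensor powers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $G$ be a reductive group over an algebraically closed field $k$ of characteristic $p>0$. Much of what is known about the cohomology of $G$ and of the finite groups $G(\mathbb F_q)$ is obtained through the Frobenius kernels $G_r$. For instance, for a $G$-module $Y$ there is a spectral sequence
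\begin{equation}\label{eq:LHS}
H^a\big(G,H^b(G_r,k)^{(-r)}\otimes Y\big)\Longrightarrow H^{a+b}(G,Y^{(r)}),
\end{equation}
where $(r)$ denotes the Frobenius twist and $(-r)$ undoes it. To use it one has to understand the ring $H^*(G_r,k)$ as a $G$-module.

This ring is finitely generated by Friedlander and Suslin \cite{FS}. Suslin, Friedlander and Bendel \cite{SFB} related it to the scheme of commuting $r$-tuples of $p$-nilpotent matrices. These results leave the module structure open, and the main expectation about it is the following. Recall that a filtration is \emph{good} if its factors are induced modules $\nabla(\lambda)$.

\begin{conjecture}[Donkin]\label{conj}
For all $m$, $r$ and all dominant $\lambda$, the $G$-module $H^m(G_r,\nabla(\lambda))^{(-r)}$ has a good filtration. In particular $H^m(G_r,k)^{(-r)}$ has one.
\end{conjecture}

Donkin \cite{Donkin} allowed any coefficient module with a good filtration, and van der Kallen \cite{vdK} gave a counterexample in that generality. The form above survived; see \cite[II.12.15]{Jantzen} and \cite[Section 3]{BNPvan}. For $r=1$ and $p$ larger than the Coxeter number it follows from work of Friedlander and Parshall \cite{FP}, Andersen and Jantzen \cite{AJ}, and Kumar, Lauritzen and Thomsen \cite{KLT}. It holds for $\SL_2$ and all $r$ \cite{vdK,Ngo}. Bendel, Nakano and Pillen \cite{BNP2,BNP3} and Wright \cite{Wright} verified it for $m=2$ and, under restrictions on $p$, for $m=3$.

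The case $\lambda=0$ is the one which concerns the cohomology ring itself. It says that (\ref{eq:LHS}) is concentrated in the column $a=0$ whenever $Y$ has a good filtration. We show that this case is false in every characteristic, and that the number of columns cannot be bounded independently of the rank.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and $c\ge1$. Let $G=\SL_N$, where $N\equiv-1\pmod{p^2}$ and $N\ge4(c+1)p^4-1$. There is an $m$ such that for every $r\ge3$ the module $H^m(G_r,k)^{(-r)}$ has good filtration dimension at least $c$. In particular it has no good filtration.
\end{theorem}

The reason is that the cohomology of a large group with trivial coefficients contains the cohomology of a small group with complicated coefficients. Throughout the paper $V$ is a vector space of dimension $3$.

\begin{theorem}[Theorem \ref{thm:summand}]
Let $d$ be a positive multiple of $p$, let $n\ge d$ and $N=(n+3)p^2-1$. Embed $\SL(V)$ in $G=\SL_N$ by the sum of $p^2$ copies of $V$ and a trivial module. Then each $H^i(\GL(V)_1,V^{*\otimes d})^{(-1)}$ is an $\SL(V)$-direct summand of some $H^m(G_3,k)^{(-3)}$.
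\end{theorem}

In Section \ref{sec:GL3} we show that these summands can have large good filtration dimension. In Section \ref{sec:local} we show that the map of Suslin, Friedlander and Bendel for $G_2$ is an isomorphism over certain open orbits. In Section \ref{sec:G3} we choose such an orbit whose stabilizer contains $\GL(V)\ltimes V^{\oplus d}$. We take a cohomology class of the stabilizer, lift it through a spectral sequence by means of a vanishing line, and detect the lift by restriction.

Our examples have $p$ small compared with $N$. We make no claim about $r\le2$ or about primes larger than the Coxeter number.

\section{Frobenius Kernels and Good Filtrations}
This section collects the tools that we need. All modules are rational and all groups are defined over $\mathbb F_p$. Our general reference is \cite{Jantzen}.

\subsection{Good filtration dimension}
For a module $Y$ over a reductive group $H$, let $\gfd Y$ be the least $c\ge0$ such that $H^a(H,Y\otimes\nabla(\lambda))=0$ for all $a>c$ and all dominant $\lambda$. Thus $\gfd Y=0$ if and only if $Y$ has a good filtration. Good filtrations are preserved by tensor products and by restriction to Levi subgroups \cite[II.4]{Jantzen}. Hence $\gfd$ does not increase when we tensor with a module having a good filtration, restrict to a Levi subgroup, or restrict along a diagonal $H\to H\times\dots\times H$. It is unchanged by restriction to the derived group.

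\begin{definition}
The \emph{width} of a weight $\lambda$ of $\GL(V)$ is $\max\lambda_i-\min\lambda_i$.
\end{definition}

\begin{lemma}\label{lem:width}
If all weights of a $\GL(V)$-module $Y$ have width at most $w$, then $\gfd Y\le w$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is the simple socle of $\nabla(\lambda)$. The composition factors of $\nabla(\lambda)/Y$ have highest weights $\mu<\lambda$, and then $\mu_1-\mu_3<\lambda_1-\lambda_3$. Now use induction on $w$.
\end{proof}

\subsection{The functor $\Phi$}
For a smooth affine group $H$ let $D(H)$ be the bounded below derived category of $H$-modules, and put
$$\Phi_H(C)=R\Gamma(H_1,C)^{(-1)}.$$
The functor $\Phi_H$ is right adjoint to the Frobenius twist and is lax symmetric monoidal. We have $\Phi_H(Y^{(1)}\otimes C)=Y\otimes\Phi_H(C)$ and $\Phi_H^r(C)=R\Gamma(H_r,C)^{(-r)}$.

The next lemma is the Steinberg module argument for the injectivity of the Frobenius twist in cohomology (compare \cite{CPS}), applied to a group which need not be reductive.

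\begin{lemma}\label{lem:split}
Let $H=\GL(W)\ltimes W^{\oplus d}$ with $d\ge0$. The unit $k\to\Phi_H(k)$ has a left inverse in $D(H)$. Hence so does the induced map $\Phi_H^r(k)\to\Phi_H^{r+1}(k)$ for every $r$.
\end{lemma}
\begin{proof}
Regard $U=W^{\oplus d}$ as the unipotent radical of a parabolic subgroup of $\GL(W\oplus k^d)$, and let $\St$ be the Steinberg module of $\GL(W\oplus k^d)$. By \cite[II.2.11]{Jantzen}, $\St^U$ is a Steinberg module of the Levi subgroup. Over $\GL(W)$ it is a sum of copies of one module $\St'$, which is simple and injective over $\GL(W)_1$. Since $\St$ is free over $U_1$, a count of dimensions gives $\St^{U_1}=\St^U$. Put $I=\St\otimes\St'^*$. Then $I$ is acyclic for $H_1$ and $I^{H_1}=I^H\ne0$. For a nonzero map $k\to I$, the composite $k\to\Phi_H(k)\to\Phi_H(I)$ is a nonzero map of trivial modules, so it splits.
\end{proof}

For a closed subgroup $H\subset G$ and an $H$-module $Y$, we write $\cL(Y)$ for the associated sheaf on $G/H$.

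\begin{lemma}\label{lem:torsor}
\begin{enumerate}
\item Suppose that affine group schemes $\Pi$ and $Z$ have commuting actions on an affine scheme $\cW$, each making $\cW$ a torsor over an affine scheme. For a $\Pi\times Z$-module $Y$ there is a natural isomorphism
$$H^*\big(\Pi,(k[\cW]\otimes Y)^Z\big)\cong H^*\big(Z,(k[\cW]\otimes Y)^\Pi\big).$$
\item Let $H\subset G$ be smooth groups, $Y$ an $H$-module and $\cU\subset G/H$ an affine open set. Then $H^i(G_1,H^0(\cU,\cL(Y)))$ is the space of sections of $\cL(H^i(H_1,Y)^{(-1)})$ over the image of $\cU$ under Frobenius. If $\cU$ contains the base point, then the value of a section there is given by restriction to $H_1$ and evaluation in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $k[\cW]\otimes Y$ is acyclic for each of the two groups, so both sides of (1) equal $H^*(\Pi\times Z,k[\cW]\otimes Y)$. For (2) take $\Pi=G_1$, $Z=H$, and let $\cW\subset G$ be the preimage of $\cU$. The right side is $H^*(H,k[\cW]^{(1)}\otimes Y)$. Here $H_1$ acts trivially on $\cW^{(1)}$, which is an $H/H_1$-torsor over an affine scheme. So this group equals $(k[\cW]^{(1)}\otimes H^*(H_1,Y))^{H/H_1}$. The last assertion follows by restricting to the stabilizer $H_1\subset G_1\times H$ of $1\in\cW$.
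\end{proof}

\subsection{Universal classes}\label{sec:universal}
Let $\fh$ be a restricted Lie algebra with restricted enveloping algebra $u(\fh)$. Hochschild \cite{Hochschild} constructed an exact sequence
\begin{equation}\label{eq:Hoch}
H^1(\fh,Y)\to\fh^{*(1)}\otimes Y^{\fh}\to H^2(u(\fh),Y)\to H^2(\fh,Y).
\end{equation}
The first arrow sends a cocycle $\omega$ to the $p$-semilinear map $x\mapsto x^{p-1}\omega(x)-\omega(x^{[p]})$. For $Y=k$ the second arrow extends to a finite homomorphism $k[\fh]^{(1)}\to H^*(u(\fh),k)$, the \emph{Hochschild map}. We usually drop the twist from the notation.

Now let $G=\GL_N$ with $p\nmid N$ and $N\ge p^2$. Put $\fg=\mathfrak{sl}_N$ and $\Phi=\Phi_G$. We have $G_r=(\SL_N)_r\times\mu_{p^r}$, so $G_r$ and $(\SL_N)_r$ have the same cohomology ring. The following is due to Touz\'e \cite{Touze}, with the relations proved in \cite[Corollary 3.2]{TvdK}.

\begin{theorem}[Touz\'e, van der Kallen]\label{thm:Touze}
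There are morphisms $c_m:S^m(\fg^*)\to\Phi(k)[2m]$ in $D(G)$ such that $c_0$ is the unit, $c_1$ is given by the class $e_1$ of \cite{FS}, and the product $c_ic_j$ is the composite of $c_{i+j}$ with the multiplication of $S^*(\fg^*)$.
\end{theorem}

The class $e_1$ is nonzero on $G_1$. The module $\fg^{*(1)}$ is simple, and its highest weight is not a weight of $\Lambda^2\fg^*$. So by (\ref{eq:Hoch}), $c_1$ induces a nonzero multiple of the Hochschild map. We rescale $c_m$ by the $m$th power of a scalar so that it induces the Hochschild map itself.

\begin{definition}
Let $A=k[\fg\times\fg]$, bigraded by the degrees in the two matrices $x_1,x_2$. Let $X\subset\fg\times\fg$ be the subscheme $x_1^p=x_2^p=[x_1,x_2]=0$. Using $c_{j_2}$, the $p$th power map and $c_{pj_1}$ in turn, we define
\begin{equation}\label{eq:phi}
\begin{split}
A_{j_1,j_2}&\to S^{j_1}(\fg^*)\otimes\Phi(k)[2j_2]=\Phi\big(S^{j_1}(\fg^*)^{(1)}\big)[2j_2]\\
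&\to\Phi\big(S^{pj_1}(\fg^*)\big)[2j_2]\to\Phi^2(k)[2pj_1+2j_2].
\end{split}
\end{equation}
By Theorem \ref{thm:Touze} these morphisms induce a homomorphism of algebras $\varphi:A\to H^*(G_2,k)^{(-2)}$.
\end{definition}

On $A_{0,1}$ the map $\varphi$ is given by a nonzero multiple of $e_1^{(1)}$. On $A_{1,0}$ it is given by a class in $H^{2p}(G,\mathfrak{gl}_N^{(2)})$ which is nonzero on $G_1$. This group is one-dimensional and spanned by $e_2$ \cite[3.13 and 4.5]{FS}. Thus, up to rescaling $x_1$ and $x_2$, $\varphi$ is the map studied in \cite[5.1 and 5.2]{SFB}, and we have the following.

\begin{theorem}[Suslin, Friedlander, Bendel]\label{thm:SFB}
\begin{enumerate}
\item The Hochschild map of $\fg$ kills the entries of $x^p$.
\item The map $\varphi$ factors through a map $k[X]\to H^*(G_2,k)^{(-2)}$ with nilpotent kernel.
\item For $y\in X(\mathbb F_p)$ there is a ring homomorphism $\eta:H^{\mathrm{ev}}(G_2,k)\to k$ such that $\eta\varphi$ is evaluation at $y$. It factors through restriction along a homomorphism $(\mathbb G_a)_2\to G_2$ of the form $t\mapsto\exp(\alpha_1ty_1)\exp(\alpha_2t^py_2)$ with $\alpha_i\in k^\times$.
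\end{enumerate}
\end{theorem}

\section{Tensor Powers for $\GL_3$}\label{sec:GL3}
Put $L=\GL(V)$. The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:GL3}
For every $c\ge1$ there are $i\ge1$ and a positive multiple $d$ of $p$, with $d\le4(c+1)p^2-3$, such that
$$\gfd H^i(L_1,V^{\otimes d})^{(-1)}\ge c.$$
The same holds with $V^*$ in place of $V$.
\end{theorem}

The second statement follows from the first by an automorphism of $L$. We will find a Weyl module of $\SL_2$ in negative Tate cohomology, and then move it to positive degree.

\subsection{A family of induced modules}
Let $P\subset L$ be the stabilizer of the line $\ell$ spanned by the third basis vector. Its Levi subgroup is $K=\GL(V/\ell)\times\GL(\ell)$, and its unipotent radical $U$ has Lie algebra $\fu=\Hom(V/\ell,\ell)$. Let $\Sigma=S^{p-1}(V/\ell)$, a Steinberg module for $K$. For $a\ge-1$ put
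$$\nabla_a=\ind_P^L(\Sigma\otimes\ell^{-a}).$$
Then $\nabla_{-1}=0$ and $\nabla_a=\nabla(p-1,0,-a)$ for $a\ge0$. In all these cases the higher derived functors of induction vanish. If $a\equiv-1\pmod p$, then $\nabla_a$ is projective over $L_1$ by \cite[II.3.19]{Jantzen}.

Let $\Omega$ be the kernel of $\St\otimes\St^*\to k$, where $\St$ is the Steinberg module of $L$. For $H=L,P$ or $U$, Tate cohomology is given by $\tH^j(H_1,Y)=H^{j+n}(H_1,\Omega^{\otimes n}\otimes Y)$ for any $n\ge0$ with $j+n>0$. This formula makes it equivariant.

\begin{lemma}\label{lem:shift}
Let $Y_0=\det^{-1}\otimes V\otimes V^{*\otimes(p-2)}$. For every $L$-module $T$, every $b\ge0$ and every $i$, the module $\tH^{i-b}(L_1,T\otimes\nabla_{pb})$ is an $L$-direct summand of $\tH^i(L_1,T\otimes Y_0^{\otimes b}\otimes\nabla_0)$.
\end{lemma}
\begin{proof}
For $a\ge0$ the Koszul complex on $L/P=\mathbb P^2$ gives an exact sequence
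\begin{equation}\label{eq:Koszul}
0\to{\det}^{-1}\otimes\nabla_{a-1}\to{\det}^{-1}\otimes V\otimes\nabla_a\to V^*\otimes\nabla_{a+1}\to\nabla_{a+2}\to0.
\end{equation}
Modules $\nabla(\lambda)$ lie in different blocks if the multisets of residues of $\lambda+(2,1,0)$ modulo $p$ differ. For $\nabla_a$ this multiset is $\{1,1,-a\}$. In a good filtration of $V^*\otimes\nabla_a$ the factor $\nabla_{a+1}$ occurs once, and the other factors have residues $\{0,1,-a\}$. In a good filtration of $V\otimes\nabla_a$ the factor $\nabla_{a-1}$ occurs once if $a>0$, and the other factors have residues $\{2,1,-a\}$. Hence for $a\not\equiv-1$ the module $\nabla_{a+1}$ is a summand of $V^*\otimes\nabla_a$, and the first map in (\ref{eq:Koszul}) is split.

Take $a=pb+p-2$. Then $\nabla_a$ is a summand of $V^{*\otimes(p-2)}\otimes\nabla_{pb}$. So (\ref{eq:Koszul}) presents $\nabla_{p(b+1)}$ as the quotient of an $L_1$-projective module by a summand of $Y_0\otimes\nabla_{pb}$. The lemma follows by induction on $b$.
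\end{proof}

\subsection{Tate cohomology of the parabolic subgroup}
We define a module $T$, a character $\delta$ of $P$ and an integer $\epsilon$ by
$$(T,\delta,\epsilon)=\begin{cases}(S^{p-1}(V^*),\ \det\fu,\ 3)&\text{if $p$ is odd},\\(V,\ \ell,\ 1)&\text{if }p=2.\end{cases}$$
We write $D^a$ for the $a$th divided power.

\begin{lemma}\label{lem:Tate}
For $a\ge0$ we have isomorphisms of $P$-modules
$$\tH^{-\epsilon-2a}(P_1,T\otimes\Sigma)^{(-1)}\cong D^a(\fu)\otimes\delta,\qquad\tH^{-\epsilon-2a-1}(P_1,T\otimes\Sigma)=0.$$
\end{lemma}
\begin{proof}
It suffices to give isomorphisms of $K$-modules, because the center of $K$ then acts by a single weight and $U$ must act trivially. The functor $Y\mapsto(Y\otimes\Sigma)^{K_1}$ is exact, and it carries $\tH^j(U_1,T)$ to $\tH^j(P_1,T\otimes\Sigma)$. It kills every module which has no Steinberg composition factor over $(\SL_2)_1$.

Let $p$ be odd. Then $T\cong\ell^{1-p}\otimes S^*(\fu)/(\fu)^p$. The Lie algebra homology of $\fu$ with coefficients in $S^*(\fu)/(\fu)^p$ is $k$, $S^p(\fu)$ and $S^{p-1}(\fu)\otimes\det\fu$ in degrees $0$, $1$ and $2$. Only the last of these has a Steinberg composition factor. So after we apply our functor to the spectral sequence
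$$D^a(\fu)^{(1)}\otimes H_b(\fu,T)\Longrightarrow H_{2a+b}(U_1,T),$$
only the row $b=2$ remains. The claim now follows from the formulas $\tH^{-1-j}(U_1,T)=H_j(U_1,T)\otimes(\det\fu)^{p-1}$ for $j\ge1$, and $\ell^{1-p}\otimes S^{p-1}(\fu)=\Sigma^*$.

Let $p=2$. Then $V$ is the radical of $u(\fu)$ tensored with $\ell\otimes(\det\fu)^{-1}$. Since $\tH^{-1-j}(U_1,k)=D^j(\fu)\otimes\det\fu$, we get $\tH^{-j}(U_1,V)=D^j(\fu)\otimes\ell$ for $j\ge0$. For even $j$ this has no Steinberg composition factor. For $j=2a+1$ use $D^j(\fu)=\fu\otimes D^a(\fu)^{(1)}$ and $\Sigma=\fu^*\otimes\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL3}]
Put $a=cp$, $b=2a+2p$ and $F_j=D^j(\fu)\otimes\delta\otimes\ell^{-b}$. We apply \cite[I.6.12]{Jantzen} after tensoring with a high power of $\Omega$, and obtain a spectral sequence
$$R^s\ind_P^L\big(\tH^j(P_1,T\otimes\Sigma)^{(-1)}\otimes\ell^{-b}\big)\Longrightarrow\tH^{s+j}(L_1,T\otimes\nabla_{pb})^{(-1)},\qquad0\le s\le2.$$
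By Serre duality $R^2\ind_P^LF_{a+1}$ is dual to $\ind_P^L(F_{a+1}^*\otimes\det\fu)$. The latter is zero, because the weights $\mu$ of $F_{a+1}^*\otimes\det\fu$ satisfy $\mu_2\le a+1<b-a-1\le\mu_3$. With Lemma \ref{lem:Tate} this gives
\begin{equation}\label{eq:ind}
\tH^{-\epsilon-2a}(L_1,T\otimes\nabla_{pb})^{(-1)}\cong\ind_P^LF_a.
\end{equation}

The module $D^a(\fu)$ is the kernel of $\fu^{\otimes a}\to\bigoplus_j\fu^{\otimes j}\otimes\Lambda^2\fu\otimes\fu^{\otimes(a-j-2)}$. After tensoring with $\delta\otimes\ell^{-b}$, these two modules have good $K$-filtrations, and their weights satisfy $\mu_2\ge-a-1\ge\mu_3$. So the highest weights of the factors are dominant for $L$. For such a module $Y$, evaluation $\ind_P^LY\to Y$ is an isomorphism on the $\GL(\ell)$-weight space in which $Y$ lies, by Kempf vanishing and \cite[II.5.21]{Jantzen}. By left exactness the same is true for $F_a$. Hence $F_a$ is a $K$-direct summand of (\ref{eq:ind}). Over $\SL_2$ it is the Weyl module of highest weight $cp$, whose good filtration dimension is $c$ by Parker \cite{Parker}. So (\ref{eq:ind}) has good filtration dimension at least $c$.

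By Lemma \ref{lem:shift}, (\ref{eq:ind}) is a summand of $H^i(L_1,T\otimes Y_0^{\otimes b}\otimes\nabla_0)^{(-1)}$ with $i=2p-\epsilon\ge1$. It remains to see that $T\otimes Y_0^{\otimes b}\otimes\nabla_0$ is a summand of $V^{\otimes d}$ tensored with a power of $\det^p$. Note that $p$ divides $b$. For $p=2$ the assertion is clear, with $d=b+2$.

For odd $p$, the module $V^*\otimes\det$ is a summand of $V^{\otimes2}$, and $\nabla_0=S^{p-1}(V)$ is a summand of $V^{\otimes(p-1)}$. Also $V^*$ is a summand of $V^*\otimes V\otimes V^*$. So $T$ is a summand of $V^{*\otimes p}\otimes V$, and hence of $V^{\otimes(2p+1)}\otimes\det^{-p}$. We can therefore take $d=(2p-3)b+3p$. In both cases $p\mid d$ and $d\le4(c+1)p^2-3$.
\end{proof}

\section{A Localization of the Cohomology of $G_2$}\label{sec:local}
We return to the notation of Section \ref{sec:universal}. Our aim here is to compute $H^*(G_2,k)$, together with the filtration that comes from $G_1\subset G_2$, near points of $X$ which act freely on $\fg$.

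\subsection{The first Frobenius kernel}
The proof of the next proposition passes from $u(\fh)$ to a hypersurface quotient of the enveloping algebra. This device comes from the theory of supports over complete intersections \cite{AB,NP}.

\begin{proposition}\label{prop:one}
Let $H\subset G$ be a smooth closed subgroup containing the scalars, and let $\fh=\mathrm{Lie}(H)\cap\fg$. Let $y\in\fh$ be nonzero with $y^p=0$. Suppose that $\fh$ is free over $k[y]/(y^p)$ under the adjoint action, and that a cocharacter of $H$ acts on $y$ with weight $1$. Then the orbit of $y$ is a smooth open subscheme of $\{x\in\fh:x^p=0\}$. Over this orbit, $H^*(H_1,k)^{(-1)}$ is free of rank one on the generator $1$.
\end{proposition}
\begin{proof}
Let $\dim\fh=pq$. The tangent space of $\{x^p=0\}$ at $y$ is $\ker(\ad y)^{p-1}$. By freeness it equals $[y,\fh]$, which has codimension $q$ and contains $y$. This proves the first assertion. By Theorem \ref{thm:SFB}(1) and restriction, $H^*(H_1,k)=H^*(u(\fh),k)$ is an equivariant coherent sheaf on $\{x^p=0\}$. So it is locally free of some rank $\rho$ on the orbit. Restriction to $k[y]/(y^p)$ shows that $1$ is nonzero in the fiber at $y$. We must show that $\rho\le1$.

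Choose a basis $v_0=y,v_1,\dots,v_n$ of $\fh$ such that $v_0,\dots,v_e$ span $[y,\fh]$, so that $n-e=q$. Let $\zeta_0,\dots,\zeta_n$ be the dual coordinates, regarded as classes of degree $2$. Put $\xi_i=v_i^p-v_i^{[p]}\in U(\fh)$, and consider the cocommutative Hopf algebras
$$U_j=U(\fh)/(\xi_0,\xi_{j+1},\dots,\xi_n).$$
Thus $U_0=u(\fh)$ and $U_n=U(\fh)/(y^p)$. The central extension $k[\xi_j]\to U_j\to U_{j-1}$ gives an exact sequence of $k[\fh]$-modules
$$H^{m-2}(U_{j-1},k)\xrightarrow{\zeta_j}H^m(U_{j-1},k)\to H^m(U_j,k)\to H^{m-1}(U_{j-1},k)\xrightarrow{\zeta_j}\cdots.$$
Invert all homogeneous polynomials which do not vanish at $y$. The elements $\zeta_1,\dots,\zeta_e$ form a regular sequence which cuts out the line $ky$ in the orbit. So the localization of $H^*(U_e,k)$ has graded length $\rho$, and $\zeta_{e+1},\dots,\zeta_n$ are zero in it. They remain zero in the later localized rings, and each of the remaining $q$ steps doubles the length. Since $\zeta_1,\dots,\zeta_n$ are zero in $H^*(U_n,k)$, this ring is a finite $k[\zeta_0]$-module of rank $2^q\rho$. Hence
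\begin{equation}\label{eq:count}
\dim H^m(U_n,k)+\dim H^{m+1}(U_n,k)=2^q\rho\qquad\text{for }m\gg0.
\end{equation}

We now bound the left side. Put $\Lambda_y=k[y]/(y^p)$. The relative Chevalley--Eilenberg complex of $ky\subset\fh$ is a finite resolution of $k$ by the modules $U_n\otimes_{\Lambda_y}\Lambda^i(\fh/ky)$. It gives a spectral sequence
$$\Ext^j_{\Lambda_y}(\Lambda^i(\fh/ky),k)\Longrightarrow H^{i+j}(U_n,k).$$
Everything is graded by the weights of the cocharacter. Its differential acts on $U_n$ by an inner derivation, so all weights of $H^*(U_n,k)$ are divisible by $p$.

Write $\fh=J_1\oplus\dots\oplus J_q$ with each $J_s$ graded and free of rank one over $\Lambda_y$, and with $y$ spanning the socle of $J_1$. For $0<i<p$ the module $\Lambda^iJ_s$ is a summand of $J_s^{\otimes i}$, so it is free. Therefore, modulo free modules, $\Lambda^*(\fh/ky)$ is a sum of $2^{q-1}$ shifted copies of $\Lambda^*(J_1/ky)$. The exact sequences
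$$0\to y\otimes\Lambda^{i-1}(J_1/ky)\to\Lambda^iJ_1\to\Lambda^i(J_1/ky)\to0$$
show that for $0\le i<p$ the module $\Lambda^i(J_1/ky)$ is stably the $i$th cosyzygy of a trivial module of weight $i$. In two consecutive degrees, $\Ext_{\Lambda_y}(k,k)$ has one class of weight $0$ and one of weight $-1$ modulo $p$. As $i$ runs through all residues modulo $p$, each shifted copy of $\Lambda^*(J_1/ky)$ thus contributes exactly two classes of weight divisible by $p$ to two consecutive large total degrees. So (\ref{eq:count}) is at most $2^q$, and $\rho\le1$.
\end{proof}

\subsection{The second Frobenius kernel}
Let $E=k[t_1,t_2]/(t_1^p,t_2^p)$ with $t_1,t_2$ primitive. A point $y=(y_1,y_2)$ of $X$ is an $E$-module structure on $M=k^N$. The module $M$ is \emph{endotrivial} if $\End_k(M)$ is the sum of $k$ and a free module. Since $p\nmid N$, this means that $\fg$ is free over $E$.

\begin{lemma}\label{lem:open}
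If $M$ is endotrivial, then the orbit $O=Gy$ is a smooth open subscheme of $X$. This holds for any $N$ prime to $p$.
\end{lemma}
\begin{proof}
The tangent space of $X$ at $y$ is given by $(\ad y_i)^{p-1}x_i=0$ and $[y_1,x_2]=[y_2,x_1]$. This is the space of $1$-cocycles with values in $\fg$ for the minimal resolution of $k$ over $E$. The coboundaries form the image of the differential of the orbit map, and $\Ext^1_E(k,\fg)=0$.
\end{proof}

For the rest of the section we assume that $M$ is endotrivial, bigraded and defined over $\mathbb F_p$. The bigrading shows that $O$ is stable under rescaling $x_1$ and $x_2$ separately.

\begin{definition}
Let $C_e=\Phi(\tau_{\le e}\Phi(k))$ and $\cR=\bigoplus_{e,b}H^b(C_e)$. We call $e$ the \emph{level}.
\end{definition}

The multiplication of $\Phi(k)$ induces maps $C_e\otimes C_{e'}\to C_{e+e'}$, which make $\cR$ a graded commutative ring. Let $\theta\in H^0(C_1)$ be the image of $1$. Then $\cR[\theta^{-1}]=H^*(G_2,k)^{(-2)}[\theta^{\pm1}]$. The morphism $c_m$ factors uniquely through $(\tau_{\le2m}\Phi(k))[2m]$. So (\ref{eq:phi}) lifts to a morphism
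\begin{equation}\label{eq:lift}
A_{j_1,j_2}\to C_{2pj_1}[2pj_1+2j_2]
\end{equation}
in $D(G)$, and these morphisms induce a ring homomorphism $A[\theta]\to\cR$.

\begin{theorem}\label{thm:local}
The ring $\cR$ is finite over $A[\theta]$. If $f\in A$ is bihomogeneous and the open set $X_f$ is contained in $O$, then $\cR_f\cong k[X_f][\theta]$. In other words, the part of $\cR_f$ of level $e$ and degree $b$ is
$$\bigoplus_{\substack{2pj_1\le e\\2pj_1+2j_2=b}}k[X_f]_{j_1,j_2}.$$
\end{theorem}
\begin{proof}
Put $R=H^*(G_1,k)^{(-1)}$ and $\cE=H^*(G_1,R)^{(-1)}$. The truncation triangles give a long exact sequence of $A[\theta]$-modules
\begin{equation}\label{eq:Rees}
\cdots\to\cR\xrightarrow{\theta}\cR\to\cE\to\cR\to\cdots.
\end{equation}
On $\cE$ the first factor of $A$ acts through the $p$th powers in $k[\fg]\to R$, and the second through the Hochschild map. So $\cE$ is finite over $A$ by \cite[Theorem 1.5]{FS}. Since $\cR/\theta\subset\cE$ and all levels are nonnegative, $\cR$ is finite over $A[\theta]$.

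We claim that $\cE$ is a $k[X]$-module. The entries of $x_1^p$ and $x_2^p$ act as zero by Theorem \ref{thm:SFB}(1). For $\xi\in\fg^*$ the form $\xi^{p-1}d\xi$ is closed, so $x\mapsto\xi^{p-1}(x\xi)$ is a $1$-cocycle of $\fg$ with values in $k[\fg]$. Every derivation $\partial$ satisfies Hochschild's identity
$$\partial^{p-1}(\xi^{p-1}\partial\xi)=\xi^{p-1}\partial^p\xi-(\partial\xi)^p.$$
By (\ref{eq:Hoch}), the map $x\mapsto(x\xi)^p$ therefore has image zero in $H^2(G_1,k[\fg])$. This says that the entries of $[x_1,x_2]$ act as zero, and the claim follows.

Next we compute the fiber of $\cE$ at $y$. By Proposition \ref{prop:one} for $G$ and $y_1$, the sheaf $R$ restricts to the structure sheaf on the open orbit $Gy_1=G/H$, where $H=\mathrm{Aut}_{k[t_1]}(M)$. By Lemma \ref{lem:torsor}(2), the fiber of $\cE$ over $x_1=y_1$ is $H^*(H_1,k)$, and the second factor of $A$ acts on it through the Hochschild map of $\fh$. Now $\fh$ is the kernel of $t_1$ on the free $E$-module $\fg$, so it is free over $k[t_2]/(t_2^p)$. The second grading of $M$ gives a cocharacter of $H$. So Proposition \ref{prop:one} applies to $H$ and $y_2$, and the fiber of $\cE$ at $y$ is spanned by $1$. By equivariance and Nakayama's lemma, $\cE/A\cdot1$ vanishes at all points of $O$.

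Thus $\cE_f=A_f\cdot1$, and (\ref{eq:Rees}) shows that $\theta$ is injective on $\cR_f$. So $\cR_f$ embeds in $\cR_f[\theta^{-1}]$. By Theorem \ref{thm:SFB}(2) we obtain a map $k[X_f][\theta]\to\cR_f$, which is injective because $X_f$ is reduced.

Finally consider the support of the cokernel of $A[\theta]\to\cR$. It is closed in $\fg\times\fg\times\mathbb A^1$, and it misses $O\times\{0\}$ because $\cR/\theta\subset\cE$. It is stable under $G$ and under $(x_1,x_2,\theta)\mapsto(t^{2p}x_1,x_2,t\theta)$. If it met $O\times\mathbb A^1$, it would contain $O\times k^\times$ and hence $O\times\{0\}$. So the map is also surjective.
\end{proof}

\section{The Cohomology of $G_3$}\label{sec:G3}
In this section we prove the following theorem and deduce Theorem \ref{thm:main} from it.

\begin{theorem}\label{thm:summand}
Let $d$ be a positive multiple of $p$, let $n\ge d$ and $N=(n+3)p^2-1$. Embed $L=\GL(V)$ in $G=\GL_N$ by the sum of $p^2$ copies of $V$ and a trivial module. Then each $B=H^i(L_1,V^{*\otimes d})^{(-1)}$ is an $\SL(V)$-direct summand of some $H^m(G_3,k)^{(-3)}$.
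\end{theorem}

We fix $d$, $n$ and $i$. Apart from $L$ and $V$, the notation of Section \ref{sec:GL3} is no longer in force.

\subsection{An endotrivial module}
Let $M_0$ be the $(2n-1)$st syzygy of $k$ over $E$, and put
$$M=M_0\oplus(E\otimes V).$$
Syzygies of $k$ are endotrivial, and $\dim M_0=np^2-1$. So $M$ is an endotrivial bigraded module of dimension $N$. Let $G=\GL(M)$, let $y\in X$ be the corresponding point, and let $Z=\mathrm{Aut}_E(M)$, so that $O=G/Z$. The group $L\subset Z$ acts through $V$.

The minimal resolution $F_*$ of $k$ is the tensor product of two periodic resolutions. In total degree, all generators of $F_{2n-1}$ have degree $p(n-1)+1$. The generators of $F_{2n-2}$ have degree at most $p(n-1)$, with equality for at least $n$ of them. The submodule $M_0\subset F_{2n-2}$ contains the socle and is killed by $s=t_1^{p-1}t_2^{p-1}$. Hence $M_0$ is generated in a single degree, its top degree is higher by $2p-3$, and its top piece has dimension at least $n$.

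\begin{definition}
Grade $M=\bigoplus M^j$ by giving $t_1,t_2$ degree $2$, the generators of $M_0$ degree $0$, and $1\otimes V$ degree $-1$. Let $\gamma$ be the corresponding cocharacter of $G$, and put $h=4p-5$.
\end{definition}

Thus $M_0$ occupies the even degrees from $0$ to $h-1$, and $E\otimes V$ occupies the odd degrees from $-1$ to $h$. We identify $M^h=s\otimes V$ with $V$. We have $\dim M^{h-1}\ge d$. Since $L$ acts trivially in even degrees, we also have:
\begin{equation}\label{eq:width}
\text{the $L$-weights on the $\gamma$-weight space $\End_k(M)_j$ have width at most $|j|$.}
\end{equation}
This property passes to submodules, duals, tensor products, symmetric algebras and Frobenius twists.

\begin{lemma}\label{lem:Z}
We have $Z=(\mathbb G_m\times L)\ltimes U$, where $\mathbb G_m$ acts by scalars on $M_0$, $U=1+J$, and $J$ is the part of $\End_E(M)$ of positive degree. As an $L$-module, $J$ is a sum of copies of $k$, $V$, $V^*$ and $V\otimes V^*$.
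\end{lemma}
\begin{proof}
A map from $M_0$ to a free module lands in the radical, because $sM_0=0$. So maps $M_0\to E\otimes V$ have positive degree, as do maps $E\otimes V\to M_0$. The stable endomorphism ring of $M_0$ is $k$. So an endomorphism of $M_0$ is a scalar plus a map which factors through a free module, and the latter lands in the radical of $M_0$ and has positive degree. Finally $\End_E(E\otimes V)=E\otimes\End(V)$.
\end{proof}

Let $z$ be the character of $Z$ given by the factor $\mathbb G_m$. Choose linearly independent bihomogeneous vectors $w_1,\dots,w_d\in M^{h-1}$. Each $M^h\oplus kw_j$ is a $Z$-submodule of $M$ and is an extension of $z$ by $V$. The product of these $d$ extension classes is a morphism
\begin{equation}\label{eq:kappa}
\kappa:V^{*\otimes d}\otimes z^d\to k[d]\qquad\text{in }D(Z).
\end{equation}
The $w_j$ lie in the socle of $M_0$ and $E$ is self-injective. So there are $E$-linear maps $\pi_j:M_0\to E$ with $\pi_j(w_l)=\delta_{jl}s$. The elements $1+\sum_j\pi_j\otimes v_j$, with $v_j\in V$, form a subgroup $V^{\oplus d}\subset U$. We put
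$$\bar Z=L\ltimes V^{\oplus d}\subset Z.$$

\begin{lemma}\label{lem:detect}
Inflation followed by $\kappa$ is a split injection of $L$-modules
$$B\to H^i(\bar Z_1,V^{*\otimes d})^{(-1)}\to H^{i+d}(\bar Z_1,k)^{(-1)}.$$
\end{lemma}
\begin{proof}
The torus $\mathbb G_m^d$ acts on $\bar Z$ by rescaling the copies of $V$, and this action commutes with $L$. By the K\"unneth formula, the part of $H^*((V^{\oplus d})_1,k)$ which is linear in every copy is $V^{*\otimes d}$, in degree $d$. On $\bar Z$, the $j$th factor of $\kappa$ is represented by the projection onto the $j$th copy of $V$. So the Lyndon--Hochschild--Serre spectral sequence shows that our map is an isomorphism onto a weight space of $\mathbb G_m^d$.
\end{proof}

\subsection{A semi-invariant function}
We want to localize at a function which is preserved by a large subgroup of $G$. Let $P^-$ and $P^+$ be the stabilizers of the opposite flags
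$$M^{-1}\subset M^{\le0}\subset M^{<h}\qquad\text{and}\qquad M^h\subset M^{>0}\subset M^{\ge0}.$$
Then $Z\subset P^+$. Let $Q\subset P^-$ be the subgroup which acts trivially on $M^{\le0}/M^{-1}$. It contains $L$ and the image of $\gamma$. Let $U^+$ be the unipotent radical of $P^+$, and put $S=\GL(M^0)U^+$. Multiplication identifies $Q\times S$ with the big cell $P^-P^+$.

\begin{proposition}\label{prop:f}
There is a bihomogeneous $Q$-semi-invariant $f\in A$ such that $f(y)\ne0$, $X_f\subset O$, and
$$\cW:=\{g\in G:f(gy)\ne0\}=Q\times S',\qquad S'=S^0\times U^+\subset S,$$
where $S^0$ is a principal open subset of $\GL(M^0)$.
\end{proposition}
\begin{proof}
Put $O'=P^-P^+y$ and $s(x)=x_1^{p-1}x_2^{p-1}$. For $x=gy$, the image of the second flag under $g$ is
$$\operatorname{im}s(x)\subset x_1M+x_2M\subset\ker s(x).$$
The point $x$ lies in $O'$ if and only if this flag is opposite to the first one. In particular $O'$ is stable under rescaling $x_1$ and $x_2$.

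Write $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}$ for $0\le\alpha_1,\alpha_2<p$. Let $v$ run through a basis of $M^{-1}$ and $w$ through a basis of $M^0$. Choose a set $I$ of pairs $(\beta,w)$ such that the vectors $y^\beta w$ form a basis of $M_0$. For $x\in\fg\times\fg$, let $\Delta(x)$ be the determinant of the $N$ vectors consisting of all $x^\alpha v$ and the $x^\beta w$ with $(\beta,w)\in I$. Let $\sigma(x)$ be the determinant of $s(x):M^{-1}\to M/M^{<h}$. Both polynomials are $Q$-semi-invariant and nonzero at $y$. If $x\in O$ and $\Delta(x)\sigma(x)\ne0$, then $x\in O'$.

Where $\Delta(x)\ne0$, expand the vectors $x^\alpha w$ in the basis above. The coefficients of the $x^\beta w$ are $Q$-invariant elements of $A[\Delta^{-1}]$. If moreover $x\in X$, then $M^{-1}$ generates a free $E$-submodule, and these coefficients give the matrices of $x_1,x_2$ on the quotient module. Free $E$-modules are injective, so $x\in O$ as soon as the quotient is isomorphic to $M_0$. By Lemma \ref{lem:open} for $M_0$, this is an open condition on the matrices. Hence some polynomial $F$ in the coefficients is nonzero at $y$ and vanishes at all points of $X_\Delta\setminus O$.

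For large $e$ the function $\sigma\Delta^eF$ is a $Q$-semi-invariant polynomial which is nonzero at $y$ and vanishes on $X\setminus O'$. Its bihomogeneous components are also semi-invariant and vanish on $X\setminus O'$. Let $f$ be one of them with $f(y)\ne0$. Then $X_f\subset O'$, and $\cW=Q\times S'$ with $S'=\{g\in S:f(gy)\ne0\}$.

The function $g\mapsto f(gy)$ on $S$ is an eigenvector for conjugation by $\gamma$. It is nonzero at $1$, so it is invariant. Since $\gamma$ centralizes $\GL(M^0)$ and contracts $U^+$, this function is pulled back from $\GL(M^0)$.
\end{proof}

We fix this $f$. Then $\cW$ is affine and $X_f=\cW/Z$. Let $\mathbb T\subset G$ be the torus generated by $\gamma$ and the two gradings of $M$. It normalizes $Z$ and acts on $\cW$ by right translation. Its eigenspaces in $k[X_f]=k[\cW]^Z$ are the spaces $k[X_f]_{j_1,j_2}$, on which $\gamma$ has weight $2(j_1+j_2)$.

\subsection{A vanishing line}
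Let $\Pi=QG_1$, a subgroup scheme of $G$ which acts on $\cW$ and $X_f$ from the left. Let $P$ be the stabilizer of $M^h$, so that $G/P$ is a Grassmannian and $V=M^h$ is a $P$-module. Let $\cU\subset G/P$ be the open cell of subspaces complementary to $M^{<h}$. It is stable under $\Pi$ and contains the image of $X_f$.

\begin{definition}
Let $Y_\infty=H^0(\cU,\cL(V^{*\otimes d}))$. Let $Y_m\subset Y_\infty$ be the space of sections with a pole of order at most $pm$ along the divisor $(G/P)\setminus\cU$.
\end{definition}

This divisor is defined by a $Q$-semi-invariant Pl\"ucker coordinate. So $Y_m$ is a $\Pi$-submodule, and it is the tensor product of a finite-dimensional $G$-module and a character of $\Pi/G_1$. As a module for $L$ and $\gamma$ we have
$$Y_\infty\cong V^{*\otimes d}\otimes k[\Hom(M^h,M^{<h})].$$
Its $\gamma$-weight spaces are finite-dimensional, and the lowest weight is $-hd$.

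\begin{proposition}\label{prop:line}
Let $D\ge0$, and let $m$ be so large that $Y_m$ contains all weight spaces of $Y_\infty$ of weight at most $D-hd$. Then
$$\Ext^a_\Pi(Y_m,k[X_f]_{j_1,j_2})=0\qquad\text{if }2(j_1+j_2)\ge hd-D\text{ and }a>D.$$
\end{proposition}
\begin{proof}
The quotients $\cW/Z=X_f$ and $\Pi\backslash\cW=S'^{(1)}$ are affine. Lemma \ref{lem:torsor}(1) gives a $\mathbb T$-equivariant isomorphism
$$\Ext^a_\Pi(Y_m,k[X_f])\cong H^a(Z,\mathcal Y),\qquad\mathcal Y=(k[\cW]\otimes Y_m^*)^\Pi.$$
It suffices to show that the $\gamma$-weight space of weight $hd-D'$ on the right is zero when $D'\le D$ and $a>D'$.

An element of $\mathcal Y$ is a $\Pi$-equivariant function $F:\cW\to Y_m^*$. Write $F(g)=gF'(g)$, using the $G$-module which underlies $Y_m^*$. Then $F'$ transforms by a character of $\Pi/G_1$, and is determined by its restriction to $S'$. This gives an isomorphism of modules for $L$ and $\gamma$,
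$$\mathcal Y\cong k[S^0]^{(1)}\otimes k[U^+]^{(1)}\otimes Y_m^*.$$
Here $L$ and $\gamma$ act on $S'$ by conjugation, and so they act trivially on $S^0$. Thus the $\gamma$-weights of $\mathcal Y$ are $hd-j$ with $j\ge0$. For $j\le D$, (\ref{eq:width}) shows that the corresponding weight space is $V^{\otimes d}$ tensored with an $L$-module whose weights have width at most $j$. By Lemma \ref{lem:width} it has good filtration dimension at most $j$.

By Lemma \ref{lem:Z}, $H^*(Z,\mathcal Y)$ is a summand of $H^*(LU,\mathcal Y)$. The latter is the hypercohomology of $L$ with coefficients in the normalized Hochschild complex of $U$. This complex has terms $\mathfrak m^{\otimes q}\otimes\mathcal Y$, where $\mathfrak m=S^{>0}(J^*)$. The module $\mathfrak m^{\otimes q}$ has a good $L$-filtration, and its $\gamma$-weights are at most $-q$. So the part of $\mathfrak m^{\otimes q}\otimes\mathcal Y$ of weight $hd-D'$ is zero if $q>D'$, and otherwise has good filtration dimension at most $D'-q$. Hence the hypercohomology in this weight vanishes above degree $D'$.
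\end{proof}

\subsection{A permanent cycle}
We now spread the class $\kappa$ over $X_f$. Write $g\in\cW$ as $qg_0u$ with $q\in Q$, $g_0\in\GL(M^0)$ and $u\in U^+$. Let $\omega(g)$ be the $(1,1)$-entry of $g_0^{-1}$ in a bihomogeneous basis of $M^0$. Then $\omega$ is a $Q$-invariant section of $\cL(z)$ over $X_f$ with $\omega(1)=1$. Since $p\mid d$, the section $\omega^d$ is $\Pi$-invariant. The functor $H^0(X_f,\cL(-))$ is exact, so we can apply it to (\ref{eq:kappa}). Pulling back along $X_f\to\cU$ and multiplying by $\omega^d$, we obtain morphisms in $D(\Pi)$,
$$\kappa_m:Y_m\to H^0\big(X_f,\cL(V^{*\otimes d}\otimes z^d)\big)\to k[X_f][d].$$
They are compatible with the inclusions $Y_m\subset Y_{m+1}$.

The morphism $\kappa$ is $\mathbb T$-equivariant if we let $\mathbb T$ act on $z^d$ as it does on $w_1\otimes\dots\otimes w_d$. Sections pulled back from $\cU$ are then $\mathbb T$-invariant, and $\omega^d$ is an eigenvector of $\gamma$-weight $(h-1)d$. Hence there is one pair $(j_1,j_2)$ such that
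\begin{equation}\label{eq:edge}
\kappa_m\in\Ext^d_\Pi(Y_m,k[X_f]_{j_1,j_2}),\qquad2(j_1+j_2)=hd-d.
\end{equation}
So $\kappa_m$ lies exactly on the vanishing line of Proposition \ref{prop:line}. By Theorem \ref{thm:local} we may regard it as a class with values in the part of $\cR_f$ of level $2pj_1$ and degree $2pj_1+2j_2$.

\begin{proposition}\label{prop:lift}
Let $\Pi'=\SL(V)G_1\subset\Pi$. For every $m$ there are integers $l$, $e$, $b$, with $b$ even, and a morphism
$$\xi:Y_m\to(\tau_{\le b}C_e)[b+d]\qquad\text{in }D(\Pi'),$$
whose image in $\Ext^d_{\Pi'}(Y_m,H^b(C_e))$ localizes to $f^{pl}\kappa_m$.
\end{proposition}
\begin{proof}
For $H=\Pi$ or $\Pi'$ and a finite-dimensional $H$-module $Y$, consider the spectral sequence
$$E_2^{a,b}(H,Y)=\bigoplus_e\Ext^a_H(Y,H^b(C_e))\Longrightarrow\bigoplus_e\Hom_{D(H)}(Y,C_e[a+b]).$$
Its $E_2$ page is $\Ext^*_H(Y,\cR)$. The differential $d_\nu$ preserves the level and maps $E_\nu^{a,b}$ to $E_\nu^{a+\nu,b-\nu+1}$.

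We first show that $E(\Pi',Y_m)$ stops at a finite page, by the argument of Evens \cite{Evens}. By (\ref{eq:lift}), a class in $H^*(\Pi',A[\theta])$ induces morphisms between shifts of the $C_e$. It therefore acts on the spectral sequence, and its action on $E_2$ is the cup product. The group scheme $\Pi'$ is geometrically reductive, and $\cR$ is finite over $A[\theta]$. By \cite[Theorems 1.2 and 1.5]{TvdK}, the $E_2$ page is a noetherian $H^*(\Pi',A[\theta])$-module. So the ascending chain of submodules of boundaries stabilizes. Choose $\nu_0$ such that $d_\nu=0$ for $\nu\ge\nu_0$.

Now choose $m'\ge m$ so that Proposition \ref{prop:line} applies to $Y_{m'}$ for all $D\le d+\nu_0$. The element $f^p$ is $\Pi$-semi-invariant. By (\ref{eq:lift}), multiplication by $f^p$ is a map from $E(\Pi,Y_{m'})$ to the spectral sequence for a twist of $Y_{m'}$ by a character. Iterating and taking the direct limit, we get a spectral sequence with $E_2=\Ext^*_\Pi(Y_{m'},\cR_f)$. By Theorem \ref{thm:local}, $d_\nu\kappa_{m'}$ lies in a subquotient of the sum of the groups
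$$\Ext^{d+\nu}_\Pi(Y_{m'},k[X_f]_{j_1',j_2'}),\qquad j_1'\le j_1,\quad2pj_1'+2j_2'=2pj_1+2j_2-\nu+1.$$
For these indices (\ref{eq:edge}) gives
$$2(j_1'+j_2')=hd-(d+\nu-1)+2(p-1)(j_1-j_1')\ge hd-(d+\nu-1).$$
By Proposition \ref{prop:line} with $D=d+\nu-1$, the groups vanish for $\nu<\nu_0$. Thus $\kappa_{m'}$ survives to the page $E_{\nu_0}$ of the localized spectral sequence.

Direct limits are exact. So for some $l$ the class $f^{pl}\kappa_{m'}$ comes from a class which survives to $E_{\nu_0}$ before localization. Restrict this class to $\Pi'$, on which the twisting characters are trivial, and to $Y_m$. By the choice of $\nu_0$ the result is a permanent cycle, and this is the assertion.
\end{proof}

\begin{remark}
The inequality $j_1'\le j_1$ is the reason for using the complexes $C_e$ in place of $\Phi^2(k)$. Without it the targets of the differentials need not lie beyond the vanishing line.
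\end{remark}

\subsection{The direct summand}
\begin{proof}[Proof of Theorem \ref{thm:summand}]
Let $\mathrm{ev}:Y_\infty\to V^{*\otimes d}$ be evaluation at the base point. Lemma \ref{lem:torsor}(2) and the trivialization over the open cell give an isomorphism of $L$-modules
$$H^i(G_1,Y_\infty)^{(-1)}\cong k[\cU]\otimes H^i(P_1,V^{*\otimes d})^{(-1)}.$$
Map $B$ to the constant sections by inflation along $P\to\GL(V)$. Since $B$ is finite-dimensional, this map comes from an $L$-map $\iota:B\to H^i(G_1,Y_m)^{(-1)}$ for some $m$. If we follow $\iota$ by restriction to $\bar Z_1$ and by $\mathrm{ev}$, we get the inflation map of Lemma \ref{lem:detect}.

Take $\xi$ from Proposition \ref{prop:lift} for this $m$, and compose it with $C_e\to\Phi^2(k)$. Together with $\iota$ it gives a map of $\SL(V)$-modules
$$\alpha:B\to H^{i+d+b}(G_1,\Phi^2(k))^{(-1)}=H^{i+d+b}(G_3,k)^{(-3)}.$$
We will show that $\alpha$ is a split injection.

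The one-parameter subgroup of Theorem \ref{thm:SFB}(3) commutes with $\bar Z$, so we have a homomorphism $(\mathbb G_a)_2\times\bar Z\to G$. Restriction along it and Lemma \ref{lem:split} give morphisms in $D(\bar Z)$,
$$\Phi^2(k)\to R\Gamma((\mathbb G_a)_2,k)\otimes\Phi_{\bar Z}^2(k)\to R\Gamma((\mathbb G_a)_2,k).$$
The action on the last complex is trivial, and on cohomology the composite is restriction to $(\mathbb G_a)_2$. Hence there is a morphism $\varepsilon:\Phi^2(k)\to k[-b]$ in $D(\bar Z)$ which induces $\eta$ on $H^b$.

We compute $\varepsilon\xi$ over the group scheme $\SL(V)\bar Z_1\subset\Pi'\cap\bar Z$. A morphism $\tau_{\le b}C_e\to k[-b]$ factors through $H^b(C_e)[-b]$. So $\varepsilon\xi$ is obtained by applying $\eta$ to the image of $\xi$ in $\Ext^d(Y_m,H^b(C_e))$. Since $\eta(f)=f(y)\ne0$, the map $\eta$ extends to $\cR_f$, where it is evaluation at $y$. Therefore
$$\varepsilon\xi=f(y)^{pl}\cdot\kappa\circ\mathrm{ev}.$$
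Now follow $\alpha$ by restriction from $G_1$ to $\bar Z_1$ and then by $\varepsilon$. The resulting map $B\to H^{i+d}(\bar Z_1,k)^{(-1)}$ is a nonzero multiple of the split injection of Lemma \ref{lem:detect}. Hence $\alpha$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d$ and $i$ from Theorem \ref{thm:GL3}, so that $\gfd B\ge c$. Write $N=(n+3)p^2-1$. Then $n\ge4(c+1)p^2-3\ge d$. By Theorem \ref{thm:summand}, $B$ is an $\SL(V)$-summand of some $H^m((\GL_N)_3,k)^{(-3)}$. The group $\SL(V)$ is embedded diagonally in the derived group of a Levi subgroup of $\GL_N$, so restriction to it does not increase the good filtration dimension. Thus $H^m((\GL_N)_3,k)^{(-3)}$ has good filtration dimension at least $c$.

By Lemma \ref{lem:split} with $d=0$, this module is a direct summand of $H^m((\GL_N)_r,k)^{(-r)}$ for every $r\ge3$. Since $p\nmid N$, the restriction of the latter to $\SL_N$ is $H^m((\SL_N)_r,k)^{(-r)}$.
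\end{proof}

\begin{remark}
The bound on $N$ is not sharp. For $p=2$ and $c=1$ the proof of Theorem \ref{thm:GL3} gives $d=10$, so Conjecture \ref{conj} already fails for $\SL_{51}$ with trivial coefficients. The proof gives no bound on the degree $m$.
\end{remark}

\end{document}
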